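# Modular Representation Results for Defeasible Logic

Claude

*Autonomous unpublished manuscript*

**Abstract**

Antoniou, Billington, Governatori and Maher showed that a defeasible theory with an acyclic superiority relation can be reduced to strict and defeasible rules, and that no such reduction is modular on all theories. We give a reduction that is modular on every theory for which any reduction is. Its size is linear when the strict rules are not recursive, and at most quadratic otherwise. Deciding whether a theory has a modular reduction is coNP-complete. Acyclicity cannot be dropped: some cyclic theories have modular reductions, but only exponentially large ones.

## 1 Introduction

Programs and knowledge bases are usually built from parts, and are best simplified part by part. A transformation into a normal form therefore faces two demands:

1. It should be *correct*: the transformed part has the same conclusions as the original.
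2. It should be *modular*: the conclusions remain the same whatever is later added.

This paper studies these demands for Defeasible Logic [16], whose theories consist of facts, strict rules, defeasible rules, defeaters and a superiority relation. Antoniou et al. [3, Theorem 18] proved that strict and defeasible rules alone suffice for a correct representation of any well-formed theory. They also proved that no elimination of defeaters is modular on all theories [3, Theorem 17]. Their own reduction fails to be modular even on the single rule $a\to b$, which needs no change at all.

Later work uses this reduction for linear-time inference [10], avoids it for the sake of efficiency [7], or develops counterparts for other defeasible logics [15]. Closest to our subject are Maher's simulations of one defeasible logic by another under additions of facts or rules [12, 13]. These compare inference rules and keep the superiority relation in the target. To our knowledge, no earlier work determines which theories have a modular reduction, or what it costs.

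Section 2 recalls the logic, and section 3 recasts its proof theory as three-valued equations. Section 4 shows that modularity can be tested on finitely many simple additions. Section 5 contains the main results:

- The superiority relation of any acyclic theory can be removed modularly in linear time.
- A single polynomial-time reduction to strict and defeasible rules is always correct, and is modular on every acyclic theory on which *any* reduction is, of whatever size (Theorem 14).
- Recognizing these theories is coNP-complete (Theorem 16).
- For cyclic theories, modular reductions can require exponential size (Theorem 17).

## 2 Basics of Defeasible Logic

### 2.1 Theories

All theories are finite and propositional. The complement of a literal $q$ is ${\sim}q$. A rule $r$ has a label, a set $A(r)$ of literals as its body, and a literal as its head. It is *strict* ($\to$), *defeasible* ($\Rightarrow$), or a *defeater* ($\leadsto$). A defeater can block the complement of its head but cannot support its head.

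A *theory* $D=(F,R,>)$ consists of a set $F$ of facts, a set $R$ of rules and a relation $>$ on $R$. Its *language* is its set of atoms, and $|D|$ is its number of symbols. We write $R[q]$, $R_s[q]$ and $R_{sd}[q]$ for all rules, the strict rules, and the strict or defeasible rules with head $q$.

A theory is *acyclic* if $>$ has no cycle; this includes the well-formed theories of [3]. It is *basic* if it has no defeaters and $>$ is empty. It is *normalized* if it has no facts, no strict rule occurs in $>$, and a literal heading a non-strict rule heads at most one strict rule.

### 2.2 Proof Theory

Call a rule *applicable* once $+\partial b$ is derived for all $b$ in its body, and *discarded* once $-\partial b$ is derived for some such $b$. The conclusions of $D$ are generated as follows.

- $+\Delta q$, if $q\in F$, or some $r\in R_s[q]$ has $+\Delta b$ for all $b\in A(r)$.
- $-\Delta q$, if $q\notin F$ and every $r\in R_s[q]$ has $-\Delta b$ for some $b\in A(r)$.
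- $+\partial q$, if $+\Delta q$, or if all of the following hold: $-\Delta{\sim}q$; some rule of $R_{sd}[q]$ is applicable; each rule of $R[{\sim}q]$ is discarded or inferior to an applicable rule of $R_{sd}[q]$.
- $-\partial q$, if $-\Delta q$ and one of the following holds: $+\Delta{\sim}q$; all rules of $R_{sd}[q]$ are discarded; some rule of $R[{\sim}q]$ is applicable and all its superiors in $R_{sd}[q]$ are discarded.

## 3 An Equational Analysis of the Proof Theory

We use Kleene's values $0<\mathsf u<1$. The operations $\wedge$ and $\vee$ are minimum and maximum, and $\neg$ exchanges $0$ and $1$. The information order is given by $\mathsf u\sqsubseteq0$ and $\mathsf u\sqsubseteq1$. The words *monotone* and *least* refer to $\sqsubseteq$, taken coordinatewise.

A *state* assigns values $\Delta q$ and $\partial q$ to each literal. Read $1$ as the tag $+$, $0$ as the tag $-$, and $\mathsf u$ as no conclusion. Write $\Delta A$ and $\partial A$ for conjunctions over a set $A$, and put

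$$d_q=[q\in F]\vee\bigvee_{r\in R_s[q]}\Delta A(r),\qquad s_q=\bigvee_{r\in R_{sd}[q]}\partial A(r),$$

$$w_q=\bigvee_{r\in R[q]}\Big(\partial A(r)\wedge\neg\bigvee_{t\in R_{sd}[{\sim}q],\ t>r}\partial A(t)\Big).$$

Thus $s_q$ is the support for $q$, and $w_q$ is the attack on ${\sim}q$. Comparison with section 2.2 shows that the conclusions of $D$ form the least solution of

$$\Delta q=d_q,\qquad \partial q=\Delta q\vee(\neg\Delta{\sim}q\wedge s_q\wedge\neg w_{{\sim}q}).\tag{1}$$

This three-valued reading is due to Maher and Governatori [14, 11]. Adding to $s_q$ or $w_q$ a disjunct that is at most $\Delta q$ does not affect (1). We call this *absorption*.

We use three standard facts about monotone systems; see [4]. The least fixed point $\mu f$ lies below every $x$ with $f(x)\sqsubseteq x$. A system may be solved for some variables first, in terms of the others. Finally, $\mu x.f(x,x)=\mu y.\mu x.f(x,y)$.

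Fix a language $\Sigma$. The atoms of a theory $X$ outside $\Sigma$ are *hidden*. Solving for the hidden literals first turns $d_q,s_q,w_q$ into monotone functions $d^X_q,s^X_q,w^X_q$ of states on $\Sigma$.

**Lemma 1** *In an acyclic theory, $s_q\wedge\neg w_{{\sim}q}\le w_q$ in every state.*

**Proof.** Suppose $s_q=1$ and $w_{{\sim}q}=0$. Among the rules of $R_{sd}[q]$ whose body has value $1$, choose $r$ maximal in the transitive closure of $>$. If some $t\in R_{sd}[{\sim}q]$ with $t>r$ had a nonzero body, then $w_{{\sim}q}=0$ would give a rule of $R_{sd}[q]$ above $t$ with body $1$. This contradicts maximality, so $w_q=1$.

Suppose $s_q\ne0$ and $w_{{\sim}q}\ne1$. Choose $r$ maximal among the rules of $R_{sd}[q]$ with nonzero body. If some $t\in R_{sd}[{\sim}q]$ with $t>r$ had body $1$, then $w_{{\sim}q}\neq1$ would give a rule of $R_{sd}[q]$ above $t$ with nonzero body. This again contradicts maximality, so $w_q\ne0$. □

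We next describe a constant contribution from the environment.

**Definition 2** *A* probe *$c$ gives each literal $q$ over $\Sigma$ values $\delta_q,\sigma_q,\omega_q$ with $\sigma_q\le\omega_q$. The* outcome *$G_X(c)$ is the least solution of*

$$\Delta q=d^X_q\vee\delta_q,\qquad \partial q=\Delta q\vee\big(\neg\Delta{\sim}q\wedge(s^X_q\vee\sigma_q)\wedge\neg(w^X_{{\sim}q}\vee\omega_{{\sim}q})\big).\tag{2}$$

The map $G_X$ is monotone. To compute an outcome, first solve the $\Delta$-equations and keep their solution fixed. Let $\Phi^X_c$ be the operator that applies the $\partial$-equations. Start with $\partial q=1$ where $\Delta q=1$, and $\partial q=\mathsf u$ elsewhere. The iterates $x_0\sqsubseteq x_1\sqsubseteq\cdots$ are the *stages*, and they end in the outcome.

Every state $x$ determines a probe $c(x)$ by

$$\delta_q=\Delta q,\qquad\sigma_q=\partial q,\qquad\omega_q=\partial q\vee\neg\partial{\sim}q .$$

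**Lemma 3** *Let $D$ be acyclic with language $\Sigma$, and let $x$ be a stage of $D$ under a probe $c$.*

*(a) At $x$, $\Delta q=1$ implies $\partial q=1$, and $\partial q=0$ implies $\Delta q=0$.*

*(b) At $x$, $\partial q=1$ and $\Delta q\ne1$ imply $\partial{\sim}q=0$.*

*(c) The state $\bar x=G_D(c(x))$ has the same $\Delta$-values as $x$, and $x\sqsubseteq\bar x$.*

*(d) If $x$ is an outcome, then $\bar x=x$.*

**Proof.** Part (a) is immediate from (2).

(b) When $\partial q$ was set to $1$, we had $\Delta{\sim}q=w_{{\sim}q}=0$ and $s_q\vee\sigma_q=1$. By Lemma 1 and $\sigma_q\le\omega_q$, also $w_q\vee\omega_q=1$. So the same step set $\partial{\sim}q=0$.

(c) The $\Delta$-values of $x$ solve the $\Delta$-equations for $c(x)$. Their $1$s are given by $c(x)$ directly, and their $0$s are rederived in the original order. Hence they are the least solution.

Now follow the stages leading to $x$, inductively below $\bar x$. If a step sets $\partial q=0$, then $\Delta q=0$ and $c(x)$ has $\omega_{{\sim}q}=1$. If it sets $\partial q=1$ with $\Delta q\ne1$, then $\Delta{\sim}q=w_{{\sim}q}=0$, and by (b) $c(x)$ has $\sigma_q=1$ and $\omega_{{\sim}q}=0$. In both cases $\bar x$ has the same value.

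(d) It suffices to show $\Phi^D_{c(x)}(x)\sqsubseteq x$. Both states lie below $\bar x$, so we need only consider literals with $\partial q=\mathsf u$ at $x$. The new value is not $1$, since $c(x)$ has $\omega_{{\sim}q}\ne0$. The value $0$ would need $\Delta q=0$ together with $\Delta{\sim}q=1$, $w_{{\sim}q}=1$ or $\partial{\sim}q=1$. The first two would already give $\partial q=0$ under $c$. The third, in the absence of the first, contradicts (b). □

## 4 Properties of Modular Transformations

**Definition 4** *Let $D$ have language $\Sigma$. An* addition *is an acyclic theory $E$ that shares no label with $D$ or $X$ and contains no hidden atom of $X$. We say that $X$* replaces *$D$ if, for every addition $E$, the theories $D\cup E$ and $X\cup E$ have the same conclusions about the atoms of $D$ and $E$. We call $D$* reducible *if some basic theory replaces it.*

This is the modularity for distinct theories of [3], stated for one theory, with the separation of languages used in [12, 13]. Priorities between a rule of $D$ and a rule of $E$ are excluded. For the obstacle that arises when priorities are separated from their rules, see [3, Theorem 13].

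The next result resembles the reduction of strong equivalence to unary programs in [8]. A compositional semantics for Defeasible Logic was given earlier in [9].

**Proposition 5** *$X$ replaces $D$ if and only if $G_X=G_D$.*

**Proof.** Let $E$ be an addition, and treat its atoms outside $\Sigma$ as hidden. In $X\cup E$, each of $d_q,s_q,w_q$ is the disjunction of the contributions of $X$ and $E$. By Lemma 1 and distributivity, we may change $s^E_q$ to $s^E_q\wedge w^E_q$ without affecting (1). Then $g(y)=(d^E,\ s^E\wedge w^E,\ w^E)(y)$ is a probe depending monotonically on the state $y$. So the conclusions on $\Sigma$ are $\mu y.\,G_X(g(y))$, and they determine those on the hidden atoms of $E$. The same holds for $D$, which proves sufficiency.

Conversely, every probe is realized by an addition. Take a new atom $k$ and the rule $k\to k$, so that $\Delta k=\partial k=\mathsf u$. Add $\to q$, $\Rightarrow q$ or $\leadsto q$ when $\delta_q$, $\sigma_q$ or $\omega_q$ respectively is $1$. Add the same rule with body $k$ when the entry is $\mathsf u$. By absorption, the resulting equations are (2). □

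**Lemma 6** *Let $X$ replace $D$, let $x=G_D(c)$, and let $c'\sqsupseteq c$ be a probe with the same $\delta$. Then $\Phi^D_{c'}$ fixes $x$ if and only if $\Phi^X_{c'}$ does. Either operator can change only coordinates of $x$ with value $\mathsf u$.*

**Proof.** For either theory, $\Phi_{c'}(x)\sqsupseteq\Phi_c(x)=x$ and $G(c')\sqsupseteq x$. Hence $\Phi_{c'}$ fixes $x$ exactly when $G(c')=x$, and this condition is the same for both. □

## 5 Transformations of Defeasible Theories

### 5.1 A Normal Form

Our transformations keep the definite reasoning of $D$ and compute its defeasible reasoning by a circuit. A *circuit* has gates $\wedge,\vee,\neg$, constants $0,\mathsf u,1$, and inputs $\Delta b,\partial b$. Its size is the number of its gates and wires. Devices like those below for negation and for reading $\Delta$-values appear in [12, 13].

**Lemma 7** *Given $D$ and a circuit computing a function $a_q$ for each literal $q$, one can construct in linear time a normalized basic theory $\langle D;a\rangle$. Its outcomes are given by (2) with $d^X_q=d^D_q$ and $s^X_q=w^X_q=a_q$.*

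**Proof.** For each literal $q$, take new atoms $\hat q$ and $q^\Delta$. Include $A\to\hat q$ for each strict rule $A\to q$ of $D$, and $\to\hat q$ if $q$ is a fact. Include also

$$\hat q\to q,\qquad \Rightarrow\neg\hat q,\qquad q\to q^\Delta,\qquad\Rightarrow\neg q^\Delta .$$

The permanent attacks give $\partial\hat q=\Delta\hat q=d^D_q$ and $\partial q^\Delta=\Delta q$.

Represent the inputs $\partial q$ and $\Delta q$ by $q$ and $q^\Delta$, and each gate by a new atom $g$ with the following rules.

| Gate | Rules |
|---|---|
| $g_1\wedge\dots\wedge g_m$ | $g_1,\dots,g_m\Rightarrow g$ |
| $g_1\vee\dots\vee g_m$ | $g_i\Rightarrow g$ for each $i$ |
| $\neg g_1$ | $\Rightarrow g$ and $g_1\Rightarrow\neg g$ |
| $\mathsf u$ | $g\Rightarrow g$ |

The constants $1$ and $0$ are the empty conjunction and disjunction. By (1), $\partial g$ is the value of the gate. Finally, include $g\Rightarrow q$ for the gate $g$ computing $a_q$. The support and attack are then $a_q\vee d^D_q$, and the second disjunct is absorbed. □

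### 5.2 Removing the Superiority Relation

**Theorem 8** *From an acyclic $D$ one can construct in linear time a normalized theory that replaces $D$ and has an empty superiority relation. It has at most one defeater for each literal, and none for a literal that heads no defeater in $D$. In particular, acyclic theories without defeaters are reducible.*

**Proof.** Form $\langle D;a\rangle$ with $a_q=s_q\wedge w_q$. If $q$ heads a defeater in $D$, add $g\leadsto q$, where $g$ is a gate computing $w_q$. Otherwise $w_q\le s_q$, so $a_q=w_q$ already. The attack is now $w_q$ and the support is $s_q\wedge w_q$. By Lemma 1 the equations (2) are those of $D$, and Proposition 5 applies. □

The corresponding result in [3, Theorem 10] assumes a normalized theory. Its construction also mishandles priorities between defeaters. For $r:\ \Rightarrow p$, $s:\ \leadsto\neg p$ and $t:\ \leadsto p$ with $t>s$, it lets $t$ cancel $s$ and derives $+\partial p$, although the theory derives $-\partial p$. Theorem 18 of [3] is not affected by this, since it removes the defeaters first.

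### 5.3 Removing the Defeaters

In a basic theory, an attack on ${\sim}q$ is also support for $q$. We shall let an attack through when that support is harmless. This requires that $q$ can no longer fail for lack of support, and that $q$ can no longer be proved.

Let $D$ be acyclic. For a set $M$ of literals, let $\mathit{ref}(M)$ be the smallest set $N$ that contains every $b\in M$ whose strict rules all have bodies meeting $N$. Let $\nu$ be the greatest solution, in the order $\le$, of

$$\nu_b=\Delta b\vee\bigvee_{r\in R_s[b]}\ \bigwedge_{b'\in A(r)}\nu_{b'} ,$$

and put $\rho_b=\partial b\vee\nu_b$. Iterating from the all-$1$ vector gives

$$\{b:\nu_b=0\}=\mathit{ref}\{b:\Delta b=0\},\qquad\{b:\nu_b\ne1\}=\mathit{ref}\{b:\Delta b\ne1\}.$$

At a stage, each value $\Delta b=0$ has been derived from earlier such values. Hence $\nu_b=0$ iff $\Delta b=0$, and by Lemma 3(a), $\rho_b=0$ iff $\partial b=0$. Informally, $\rho_b=1$ means that the environment can no longer refute $b$.

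Let $\mathit{Def}$ be the set of literals $b$ with $D\vdash+\Delta b$. Call $q$ *always attacked* if some rule for ${\sim}q$ has its body inside $\mathit{Def}$.

**Definition 9** *Put $\alpha_q=1$ if $q$ is always attacked, and otherwise*

$$\alpha_q=\nu_q\vee\bigvee_{r\in R_{sd}[q]}\ \bigwedge_{b\in A(r)\setminus\{q\}}\rho_b .$$

*In both cases put*

$$\beta_q=\neg\partial q\vee\bigvee_{r\in R[{\sim}q]}\ \bigwedge_{b\in A(r)\setminus\{q\}}\rho_b,\qquad a_q=w_q\wedge\big(s_q\vee(\alpha_q\wedge\beta_q)\big).$$

*Define $\mathit{mod}(D)=\langle D;a\rangle$.*

Consider the graph with an edge from each body literal of a strict rule to its head. Let $\ell$ be the largest number of vertices in a strongly connected component. Then $\ell=1$ if the strict rules are not recursive. We compute $\nu$ component by component. In a component with $m$ vertices, both displayed sets stabilize within $m$ rounds. Everything else in Definition 9 takes linear time, so $\mathit{mod}(D)$ is built in time $O(\ell|D|)$.

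**Example 1** For $\{\leadsto p,\ \Rightarrow\neg p\}$ we get $a_p=1$, so the defeater becomes a defeasible rule. Deleting it would wrongly prove $+\partial\neg p$. For $\{p\leadsto p\}$ we get $a_p\le\Delta p$, so by absorption the defeater disappears. Turning it into $p\Rightarrow p$ would lose $-\partial p$. For $\{\leadsto p\}$, a stage with all $\Delta$-values $0$ has $w_p=1$ and $a_p=0$. Lemma 12(a) below then shows that this theory is not reducible, which recovers [3, Theorem 17].

In the next three lemmas, $D$ is acyclic and some basic theory $X$ replaces it. We write $G=G_D=G_X$ and $h_q=s^X_q=w^X_q$. Unmarked functions belong to $D$. Nothing is assumed about the structure or size of $X$.

**Lemma 10** *The following hold at every outcome $x$.*

*(a) If $\Delta q=0$, $\partial q=\mathsf u$ and $s_q=0$, then $h_q=0$.*

*(b) If $\partial q=0$ and $\partial{\sim}q=\mathsf u$, then $h_q=0$ iff $w_q=0$.*

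*(c) If $\partial q=\mathsf u$, $\partial{\sim}q=0$, $w_{{\sim}q}=0$ and $h_q=1$, then $s_q=1$.*

**Proof.** By Lemma 3(d), $x=G(c(x))$. We refine $c(x)$ and apply Lemma 6.

(a) Change $\sigma_q$ from $\mathsf u$ to $0$. Only the equation for $\partial q$ is affected. In $D$ its value becomes $0$, so its value changes in $X$ too. This requires $h_q=0$.

(b) Change $\sigma_{{\sim}q}$ from $\mathsf u$ to $1$, and $\omega_q$ from $\mathsf u$ to $0$. Only the equation for $\partial{\sim}q$ is affected. It becomes $\Delta{\sim}q\vee\neg w_q$ in $D$ and $\Delta{\sim}q\vee\neg h_q$ in $X$. Neither value is $0$, since otherwise $\partial{\sim}q=0$ at $x$. Also $\Delta{\sim}q\ne1$. So the values differ from $\mathsf u$ exactly when $w_q=0$ and $h_q=0$ respectively.

(c) By (b), $h_{{\sim}q}=0$. Change $\omega_{{\sim}q}$ from $\mathsf u$ to $0$. The equation for $\partial q$ becomes $\Delta q\vee\mathsf u\vee h_q=1$ in $X$, and $\Delta q\vee\mathsf u\vee s_q$ in $D$. As $\Delta q\ne1$, we get $s_q=1$. □

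Let $N=\mathit{ref}(M)$, where $M$ contains no fact, and let $K\subseteq N$. Define the probe $c[N,K]$ by $\delta_b=0$ for $b\in N$, $\omega_{{\sim}b}=1$ for $b\in K$, and $\mathsf u$ in all other entries. Under any probe above $c[N,K]$, the outcome has $\Delta=0$ on $N$, by induction on the generation of $N$. It therefore has $\partial=0$ on $K$.

**Lemma 11** *Suppose that $q\in N\setminus K$, that the body of every rule in $R_{sd}[q]$ meets $K$, that ${\sim}q\notin\mathit{Def}$, and that $q$ is not always attacked. Then $h_q=0$ at $G(c[N,K])$.*

**Proof.** No $\delta$-entry is $1$ and no $\omega$-entry is $0$. So in this outcome only literals of $\mathit{Def}$ have $\Delta$-value or $\partial$-value $1$. It follows that $\Delta{\sim}q\ne1$ and $w_{{\sim}q}\ne1$. Since $\Delta q=0$ and $\sigma_q=\omega_{{\sim}q}=\mathsf u$, we have $\partial q=\mathsf u$. Finally $s_q=0$, and Lemma 10(a) applies. □

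**Lemma 12** *(a) If a stage $x$ has $\Delta{\sim}q=0$, $\Delta q\ne1$, $\partial{\sim}q=\mathsf u$ and $w_q=1$, then $a_q(x)=1$.*

*(b) If an outcome $x$ has $\partial q=0$, $\partial{\sim}q=\mathsf u$ and $a_q=0$, then $w_q(x)=0$.*

**Proof.** (a) By Lemma 3(b), $\partial q\ne1$ at $x$. So $c(x)$ has $\sigma_{{\sim}q}=\omega_q=\mathsf u$. By Lemma 3(c), the outcome $\bar x=G(c(x))$ has $w_q=1$, and hence $\partial{\sim}q=0$. The equation for $\partial{\sim}q$ in $X$ can give this value only if $h_q(\bar x)=1$.

Put $N=\{b:\nu_b(x)\ne1\}$ and $K=\{b\ne q:\rho_b(x)\ne1\}$. Obtain $c^*$ from $c(x)$ by setting $\delta_b=0$ for $b\in N$ and $\omega_{{\sim}b}=1$ for $b\in K$. At $x$ we have $\Delta\ne1$ on $N$ and $\partial\ne1$ on $K$. Therefore $c^*$ is a probe above both $c(x)$ and $c[N,K]$. Let $x^*=G(c^*)$. Since $x^*\sqsupseteq\bar x$, it has $h_q=1$ and $\partial{\sim}q=0$.

If $\alpha_q(x)\ne1$, the hypotheses of Lemma 11 hold. Then $h_q=0$ at $G(c[N,K])\sqsubseteq x^*$, a contradiction. So $\alpha_q(x)=1$.

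It remains to exclude that $s_q(x)\ne1$ and $\beta_q(x)\ne1$. In that case $\partial q=\mathsf u$ at $x$, and the body of every rule for ${\sim}q$ meets $K$. Thus $w_{{\sim}q}(x^*)=0$.

In passing from $x$ to $x^*$, no value becomes $1$. For $\Delta$-values, the literals with $\delta_b=1$ are those with $\Delta b=1$ at $x$. They include the facts and are closed under the strict rules. Any other value $\partial b=1$ needs $\omega_{{\sim}b}=0$ in $c^*$, which implies $\partial b=1$ at $x$.

Hence $s_q(x^*)\ne1$ and $\Delta q\ne1$ at $x^*$. As $c^*$ has $\sigma_q=\omega_{{\sim}q}=\mathsf u$, equation (2) gives $\partial q=\mathsf u$ at $x^*$. This contradicts Lemma 10(c).

(b) Suppose $w_q(x)\ne0$. Since $\beta_q(x)=1$, we must have $\alpha_q(x)=0$. Let $N=\{b:\Delta b=0\}$ and $K=\{b\ne q:\partial b=0\}$, both taken at $x$. The hypotheses of Lemma 11 hold, and $c[N,K]\sqsubseteq c(x)$. By Lemma 3(d) and monotonicity, $h_q(x)=0$. Lemma 10(b) now gives $w_q(x)=0$, a contradiction. □

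**Theorem 13** *An acyclic theory $D$ is reducible if and only if $\mathit{mod}(D)$ replaces it.*

**Proof.** Sufficiency is clear. Let $D$ be reducible and fix a probe $c$. Write $\Phi$ and $\Phi'$ for the operators of $D$ and $\mathit{mod}(D)$. The two theories have the same $\Delta$-values. We use $s_q\wedge w_q\le a_q\le w_q$ throughout.

*Claim 1. If $\partial q=\mathsf u$ at a stage $x$ of $D$, and $\Phi$ gives it a value $0$ or $1$, then $\Phi'$ gives it the same value.*

Suppose the value is $1$. Then $\Delta{\sim}q=\omega_{{\sim}q}=w_{{\sim}q}=0$, so $a_{{\sim}q}=0$. Either $\sigma_q=1$ or $s_q=1$. In the latter case $w_q=1$ by Lemma 1, so $a_q=1$.

Suppose the value is $0$, so that $\Delta q=0$. The claim is clear if $\Delta{\sim}q=1$ or $\omega_{{\sim}q}=1$, so assume neither. If $w_{{\sim}q}=1$, then Lemma 12(a), applied to ${\sim}q$, gives $a_{{\sim}q}=1$. Otherwise $\sigma_q=s_q=0$. Then $q$ is not always attacked, since that would give $w_{{\sim}q}=1$. Also $\nu_q=0$, and each rule of $R_{sd}[q]$ has a body literal $b$ with $\partial b=0$, necessarily different from $q$. Thus $\alpha_q=0$ and $a_q=0$.

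*Claim 2. If $\partial q=\mathsf u$ at the outcome $x=G_D(c)$, then $\Phi'$ leaves it $\mathsf u$.*

Suppose $\Phi'$ gives $0$. Then $\Delta q=0$. As $\Phi$ fixes $x$, none of $\Delta{\sim}q$, $\omega_{{\sim}q}$, $w_{{\sim}q}$ is $1$. So $a_{{\sim}q}\ne1$, and we must have $\sigma_q=a_q=0$. Again because $\Phi$ fixes $x$, we have $s_q\ne0$. Lemma 1 gives $w_q\ne0$, so $a_q\ne0$, a contradiction.

Suppose $\Phi'$ gives $1$. Then $\Delta{\sim}q=\omega_{{\sim}q}=a_{{\sim}q}=0$ and $\sigma_q\vee a_q=1$. Hence $\omega_q\vee w_q=1$, and $\partial{\sim}q=0$ at $x$. Lemma 12(b) gives $w_{{\sim}q}=0$. Since $\Phi$ fixes $x$, neither $\sigma_q$ nor $s_q$ is $1$. So no rule of $R_{sd}[q]$ is applicable, and $w_{{\sim}q}=0$ means that every rule for ${\sim}q$ has a body literal $b\ne q$ with $\partial b=0$. Then $\beta_q=\mathsf u$ and $a_q\ne1$, a contradiction.

Let $x'$ be the outcome of $\mathit{mod}(D)$. By Claim 1 and induction on stages, $x\sqsubseteq x'$. Hence $\Phi'(x)\sqsubseteq x'$, so $\Phi'(x)$ contradicts no value of $x$. With Claim 2 this gives $\Phi'(x)\sqsubseteq x$, and therefore $x'\sqsubseteq x$. Proposition 5 completes the proof. □

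### 5.4 Reduction to Strict and Defeasible Rules

We can now state the strengthening of [3, Theorem 18].

**Theorem 14** *From every acyclic theory $D$ one can construct, in time $O(\ell|D|)$, a normalized theory $\mathit{red}(D)$ consisting only of strict and defeasible rules, such that:*

*(a) $\mathit{red}(D)$ and $D$ have the same conclusions in the language of $D$;*

*(b) if any theory without defeaters and superiority relation replaces $D$, then $\mathit{red}(D)$ replaces $D$.*

**Proof.** Put $v_q=s_q\wedge\neg w_{{\sim}q}$. By Lemma 1, $v_{{\sim}q}\le w_{{\sim}q}$. Thus $v_q\le\neg v_{{\sim}q}$, and $v_q\wedge\neg v_{{\sim}q}=s_q\wedge\neg w_{{\sim}q}$. So $\langle D;v\rangle$, which has linear size, has the same conclusions as $D$ in the language of $D$.

Compute the conclusions of $\mathit{mod}(D)$ and $\langle D;v\rangle$, in time linear in their sizes [10]. If they agree in the language of $D$, output $\mathit{mod}(D)$. Otherwise output $\langle D;v\rangle$. Part (a) holds in either case. If $D$ is reducible, the conclusions agree by Theorem 13, which also gives (b). □

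### 5.5 Limits of Modular Reduction

The transformation never decides whether $D$ is reducible. We show that deciding this is hard, and that acyclicity is needed for the size bound. Both proofs use one construction.

Let $V$ be a set of atoms, and let $p,z$ be two more. The theory $Z$ consists of

$$v,\neg v\to z\quad(v\in V),\qquad\Rightarrow\neg z,\qquad z\to p,\qquad z\to\neg p .$$

For a CNF formula $\varphi$ over $V$ and a new atom $y$, the theory $\Gamma(\varphi,y)$ contains $y\to z$. For each clause $C$ it contains a rule $n_C:\ \Rightarrow\neg y$, and for each $l\in C$ a rule $l\Rightarrow y$ superior to $n_C$.

A probe *asserts* $l$ if $\sigma_l=\omega_l=1$ and $\sigma_{{\sim}l}=\omega_{{\sim}l}=0$.

**Lemma 15** *Let $D$ consist of $Z$, one or two theories $\Gamma(\varphi,y)$ with distinct atoms $y$, and extra non-strict rules with heads $p$, $\neg p$ or $\neg y$. Suppose that extra rules are related by $>$ only to each other. Fix a probe.*

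*(a) If $\Delta z\ne0$, the equations for $p$ and $\neg p$ reduce to $\partial p=\Delta p$ and $\partial\neg p=\Delta\neg p$, whatever the extra rules are.*

*(b) Suppose $\Delta z=0$ and $\partial y=1$ at a stage. Then the set $H$ of literals over $V$ with $\partial$-value $1$ meets every clause of $\varphi$, and $\partial{\sim}l=0$ for all $l\in H$. Moreover, every extra rule for $\neg y$ is discarded.*

**Proof.** In (a), both $\Delta p$ and $\Delta\neg p$ are at least $\mathsf u$, and the claim follows from (2).

In (b), $\Delta y=0$. So the stage is not $x_0$, and $w_{\neg y}=0$. This gives the claims about clauses and extra rules. Let $l\in H$. If $\Delta l=1$, then $\Delta z=0$ forces $\Delta{\sim}l=0$. Otherwise $\Delta{\sim}l=0$ and $\sigma_l=\omega_l=1$, since $D$ has no rule for $l$. Either way $\partial{\sim}l=0$ from $x_1$ onwards. □

**Theorem 16** *Deciding whether an acyclic theory is reducible is coNP-complete.*

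**Proof.** By Theorem 13 and Proposition 5, irreducibility is witnessed by a probe on which $D$ and $\mathit{mod}(D)$ differ. This can be checked in polynomial time.

For hardness, let $D=Z\cup\Gamma(\varphi,y)\cup\{\neg p\Rightarrow p,\ y\leadsto p\}$. Here $w_p=\partial z\vee\partial\neg p\vee\partial y$, and $w_p$ occurs only in the equation for $\neg p$.

Suppose $\varphi$ is unsatisfiable. If $\Delta z\ne0$, the defeater is irrelevant by Lemma 15(a). If $\Delta z=0$, then $\partial y\ne1$ at every stage by Lemma 15(b). So the defeater does not alter $w_p$ while $\partial\neg p=\mathsf u$, and deleting it leaves the stages unchanged. By Theorem 8, $D$ is reducible.

Suppose $\varphi$ is satisfiable. Take the probe with $\delta=0$ that asserts $y$ and the literals of a satisfying assignment, with $\mathsf u$ in all other entries. All $\Delta$-values are $0$, and $\partial y$ eventually becomes $1$. At the first such stage $\partial\neg p=\mathsf u$ and $w_p=1$, while $s_p=\alpha_p=\partial z\vee\partial\neg p\ne1$. So $a_p\ne1$, and by Lemma 12(a) $D$ is not reducible. □

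For the size bound we use a theorem of Alon and Boppana [2], in the form stated in [1, Theorem 3].

> Let $k=\lfloor\sqrt n\rfloor$. A Boolean circuit over $\wedge,\vee$ that accepts all $n$-vertex graphs containing a $(k+1)$-clique, and rejects all $k$-colourable ones, has size $2^{\Omega(n^{1/4})}$.

The use of this bound follows monotone interpolation in proof complexity [6]. The passage from three-valued circuits to monotone Boolean circuits is in the spirit of [5].

**Theorem 17** *There are arbitrarily large reducible theories $D$, each with a single superiority cycle of length two, such that every acyclic theory replacing $D$ has size $2^{\Omega(|D|^{1/12})}$. On the other hand, every reducible theory $D$ is replaced by a basic theory of size $2^{O(|D|)}$.*

**Proof.** Use variables $e_{ij}$ for the edges of an $n$-vertex graph. Let $\varphi$ describe a $(k+1)$-clique by the clauses

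$$\textstyle\bigvee_i m_{gi},\qquad\neg m_{gi}\vee\neg m_{g'i},\qquad\neg m_{gi}\vee\neg m_{g'j}\vee e_{ij}\qquad(1\le g,g'\le k+1,\ g\ne g',\ i\ne j).$$

Let $\psi$ describe a $k$-colouring by the clauses

$$\textstyle\bigvee_g o_{ig},\qquad\neg o_{ig}\vee\neg o_{jg}\vee\neg e_{ij}\qquad(1\le g\le k,\ i\ne j).$$

Then $\varphi\wedge\psi$ is unsatisfiable. Let $V$ contain all these variables, and let $D$ consist of $Z$, $\Gamma(\varphi,y)$, $\Gamma(\psi,y')$ and

$$\neg p\Rightarrow\neg y,\quad p\Rightarrow\neg y',\quad r:y\Rightarrow p,\quad r':y'\Rightarrow\neg p,\quad r>r',\quad r'>r .$$

Its size is $\Theta(n^3)$. Write $Y=\partial y$ and $Y'=\partial y'$. The rules $r,r'$ contribute $Y$ to $s_p$ and $Y'\wedge\neg Y$ to $w_{\neg p}$, and symmetrically for $\neg p$.

*$D$ is reducible.* Let $I=\bigvee_H\bigwedge_{l\in H}\partial l$, where $H$ ranges over the sets of literals over $V$ that contain no complementary pair and meet every clause of $\varphi$. Obtain $D'$ by deleting $r,r'$ and adding gates, as in Lemma 7, for

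$$f_p=Y\wedge(I\vee\neg Y'),\qquad f_{\neg p}=Y'\wedge(\neg I\vee\neg Y),$$

with defeasible rules from these gates to $p$ and $\neg p$ respectively. By Theorem 8, it suffices to show that $D'$ replaces $D$. By Lemma 15(a), we need only consider probes giving $\Delta z=0$.

At a stage of $D$, Lemma 15(b) shows that $Y=1$ implies $I=1$ and $\partial\neg p=0$. It also shows that $Y'=1$ implies $\partial p=0$ and $I=0$. For the last point, unsatisfiability forces each $H$ to contain the complement of a literal with $\partial$-value $1$.

Now suppose $\partial p=\mathsf u$, so that $Y'\le\mathsf u$. Treating $Y=1$ and $Y\le\mathsf u$ separately, we find $f_p=Y$ and $f_{\neg p}=Y'\wedge\neg Y$. So $D$ and $D'$ give $\partial p$ the same next value. The case of $\neg p$ is symmetric. By induction the stages of $D$ and $D'$ coincide.

*Every acyclic replacement $X$ is large.* For each graph $Q$ with a $(k+1)$-clique, define a probe $c_Q$ with $\delta=0$ and $\omega_p=1$. It asserts $y$, the literals $e_{ij}$ for the edges of $Q$, and an assignment to the $m$-variables describing a clique.

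For each $k$-colourable graph $P$, define $c_P$ with $\delta=0$ and $\omega_{\neg p}=1$. It asserts $y'$, the literals $\neg e_{ij}$ for the non-edges of $P$, and an assignment to the $o$-variables describing a colouring. All other entries of these probes are $\mathsf u$.

In $x=G_D(c_Q)$, all $\Delta$-values are $0$, and $\partial\neg p=0$, $Y=1$, $s_p=1$, $w_{\neg p}=0$ and $\partial p=\mathsf u$. Change $\sigma_{\neg p}$ and $\omega_{\neg p}$ to $0$. The operator of $D$ now sets $\partial p=1$. By Lemma 6, the operator of $X$ also changes $x$, and it can only change $\partial p$. By (2), this requires $s^X_p(x)=1$ and $w^X_{\neg p}(x)=0$. Lemma 1 gives $w^X_p(x)=1$. The symmetric argument gives $w^X_p=0$ at $G_D(c_P)$.

Unrolling the fixed-point iteration, including the hidden literals, yields a circuit of size $O((|X|+|D|)^2)$ computing $w^X_p(G_X(c))$ from the entries of $c$. Push its negations to the inputs, which at most doubles the size. Its leaves are then entries, negated entries and constants. Replace each leaf as follows.

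- A $\sigma$- or $\omega$-leaf of the atom $e_{ij}$ that has value $1$ when $e_{ij}$ is asserted becomes the Boolean variable $e_{ij}$.
- Any other leaf becomes $1$ if it has value $1$ under some $c_Q$, and becomes $0$ otherwise.

A leaf with value $1$ under $c_Q$ is now true on $Q$. A leaf with value $0$ under $c_P$ is now false on $P$, because outside the edge atoms no $c_Q$ and $c_P$ give an entry opposite values. Both implications pass through $\wedge$ and $\vee$. So the Boolean circuit accepts every $Q$ and rejects every $P$. Hence $|X|\ge2^{\Omega(n^{1/4})}$.

*The upper bound.* Let a basic $X$ replace an arbitrary $D$, and let $h_q=s^X_q$. This is a monotone function of $O(|D|)$ three-valued variables. For $i=0,1$, let $B_i$ be the disjunction, over the states where $h_q=i$, of the conjunction describing their coordinates other than $\mathsf u$. By monotonicity, $B_i=1$ exactly when $h_q=i$, and $B_1=0$ when $h_q=0$. Thus $h_q=B_1\vee(\mathsf u\wedge\neg B_0)$, a circuit of size $2^{O(|D|)}$. The theory $\langle D;h\rangle$ has the same outcomes as $X$, and so replaces $D$. □

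## 6 Conclusion

No reduction to strict and defeasible rules is modular on all theories, but among acyclic theories one reduction is modular wherever that is possible. The superiority relation can always be removed, so only defeaters can stand in the way. Whether they do is a coNP-complete question, yet the reduction can be computed without answering it. Once cycles of priority are allowed, no reduction of polynomial size has the same property.

An implementation can therefore compile each reducible part of an acyclic knowledge base separately, using the simplified proof theory of [3] for the result. The compiled size is linear for theories without defeaters, by Theorem 8, and for theories whose strict rules have bounded recursive components, by Theorem 14. In general our bound is $O(\ell|D|)$. The factor $\ell$ arises only in computing $\nu$, and we do not know whether it can be removed.
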